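\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stable CMC Surfaces In Lens Spaces]{Stable Constant Mean Curvature Surfaces In Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in all but finitely many lens spaces, every closed orientable embedded stable surface of constant mean curvature is a geodesic sphere or a flat torus. This extends Viana's classification of the isoperimetric surfaces from global minimizers to all stable critical points. When the mean curvature exceeds a universal constant, the result holds in every lens space.
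\end{abstract}
\maketitle

\section{Introduction}

The isoperimetric problem asks for the regions of least perimeter and given volume in a Riemannian manifold. In a closed three manifold solutions exist and have smooth embedded boundary, see \cite{M}. This boundary has constant mean curvature (CMC) and is \emph{stable}: the second variation of area is non-negative for deformations that preserve the volume. Stability also holds for every local minimizer, whatever its area. Classifying the stable surfaces is therefore a stronger problem, in which comparison with distant competitors is not available.

Barbosa, do Carmo and Eschenburg \cite{BCE} showed that the closed stable CMC surfaces in $\mathbb S^3$ are geodesic spheres. Ritor\'e and Ros \cite{RR} proved that the orientable ones in $\mathbb{RP}^3$ are spheres or flat tori, and Viana \cite{V3} treated $\mathbb{RP}^n$ for all $n$.

For the lens spaces $L(p,q)$ the closest work is Viana's paper \cite{V}. Its main theorem says that, for $p$ large, the \emph{isoperimetric} surfaces are geodesic spheres or tori of revolution about geodesics. The \emph{stable} surfaces are classified there for $p=3$, by means of the solution of the Willmore conjecture \cite{MN}. In a related direction, orientable embedded index one minimal surfaces in spherical space forms with large fundamental group have genus at most two \cite{V2}. We are not aware of a classification of the stable CMC surfaces in any $L(p,q)$ with $p\geq4$.

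We show that stability alone suffices in the main theorem of \cite{V}:

\begin{theorem}\label{main}
There is an integer $p_0$ with the following property. If $p\geq p_0$ and $q$ is prime to $p$, then every closed orientable stable CMC surface embedded in $L(p,q)$ is a geodesic sphere or a flat torus of revolution about a geodesic.
\end{theorem}

In particular, these spaces contain no local minimizers of higher genus for the isoperimetric problem. For large mean curvature no restriction on $p$ is needed:

\begin{theorem}\label{largeH}
There is a constant $H_0$, independent of $p$ and $q$, such that every closed orientable stable CMC surface embedded in $L(p,q)$ with $|H|\geq H_0$ is a geodesic sphere or a flat torus of revolution about a geodesic.
\end{theorem}

The proof in \cite{V} rescales the lens spaces and uses minimality in the limit. One possible limit is a flat $T^2\times\mathbb R$, where higher genus cannot be expected to disappear. Indeed, the computations of Heller, Heller and Traizet \cite{HHT} give genus two surfaces over the hexagonal torus that do better than spheres, cylinders and pairs of planes. We must therefore find an instability caused by the curvature of the lens space, and too small to be seen in the flat limit.

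The argument goes as follows. Suppose that $\Sigma=\partial\Omega$ is stable, has genus at least two, and has large mean curvature. We first move $\Sigma$ along the gradient of $|z|^2-|w|^2$, which is a translation in the flat limit. An exact formula for the second variation shows that $H|\Omega|/|\Sigma|$ must exceed $1/4$, the value for a Euclidean cylinder, up to a small error. By the Heintze--Karcher estimate, this forces the traceless second fundamental form to be small on much of $\Sigma$. Its mean square is large, however, because of the genus. So it is unevenly distributed, and a suitable function of its norm violates stability. This proves Theorem \ref{largeH}. When $H$ is bounded, the same two kinds of test functions give a curvature bound, and embeddedness then bounds $p$.

Quadratic expressions in the position and normal vectors were used as test functions in \cite{dCRR,V3}, and testing with functions of the curvature goes back to \cite{SSY}. The last step is modelled on the compactness arguments of \cite{RR2,V2}.

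\begin{remark}
One would like Theorem \ref{main} for every $p$, and we do not prove this. What remains open is the range $|H|<H_0$ in the finitely many spaces with $4\leq p<p_0$. The proof does not give a value for $p_0$. For $q=1$, Theorem \ref{largeH} holds with $H_0=7/3$, even for immersed surfaces; see Proposition \ref{homog}.
\end{remark}

\section{Preliminaries}

Throughout, $M=\mathbb S^3/\Gamma$ has curvature one and $\Sigma$ is a closed orientable CMC surface immersed in $M$. We write $N$ for the unit normal, $A=-dN$ for the shape operator and $2H=\operatorname{trace}A$. We choose $N$ so that $H\geq0$. If $\Sigma$ is connected and embedded, then it separates $M$, because $H_2(M;\mathbb Z)=0$. In that case $\Omega$ denotes the side into which $N$ points.

The mean value of a function on $\Sigma$ is
\[\E[\psi]=\frac1{|\Sigma|}\int_\Sigma\psi .\]
The letter $C$ stands for positive absolute constants, which may change from line to line.

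\subsection{Stability}
Let $P=2+|A|^2$ and $L=\Delta+P$. The surface is stable if
\[I(\psi,\psi)=\int_\Sigma|\nabla\psi|^2-P\psi^2\geq0\]
for every Lipschitz function $\psi$ with $\E[\psi]=0$. Locally constant functions show that a stable surface is connected.

By Hopf's theorem, a CMC surface of genus zero is a geodesic sphere. For positive genus we use the following result; see also \cite[Section 2]{V}.

\begin{theorem}[Ritor\'e--Ros \cite{RR}]\label{rr}
Let $\Sigma$ be stable, of genus $g$. If $g=1$, then $\Sigma$ is flat. If $g\geq2$, then $g\leq3$ and $(1+H^2)|\Sigma|\leq2\pi$.
\end{theorem}

A flat CMC torus is covered by a surface congruent to $\mathbb S^1(\cos r)\times\mathbb S^1(\sin r)$, so it is a torus of revolution about a geodesic. Our task is thus to exclude $g\geq2$. \emph{From now on $\Sigma$ is stable and $g\geq2$.}

Put $h=\sqrt{1+H^2}$ and write the principal curvatures as $H\pm hk$, with $k\geq0$. The function $k$ is Lipschitz. The potential $P$ and the Gauss curvature $K$ are
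\begin{equation}\label{PK}
P=2h^2(1+k^2),\qquad K=h^2(1-k^2).
\end{equation}
By Gauss--Bonnet and Theorem \ref{rr},
\begin{equation}\label{gamma}
\gamma:=\E[k^2]-1=\frac{4\pi(g-1)}{h^2|\Sigma|}\geq2 .
\end{equation}
Stability says that every Lipschitz function $\psi$ satisfies
\begin{equation}\label{stab}
2h^2\,\E\big[(1+k^2)(\psi-\E[\psi])^2\big]\leq\E\big[|\nabla\psi|^2\big].
\end{equation}

\subsection{The distribution of the curvature}

\begin{lemma}\label{ktest}
Let $\beta$ be a Lipschitz, piecewise $C^1$ function on $[0,\max k]$, and put $G(k)=\int_0^k s\,\beta'(s)^2\,ds$. Then $\psi=\beta(k)$ satisfies
\[\E\big[(1+k^2)(\psi-\E[\psi])^2\big]\leq\E\big[(k^2-1)G(k)\big].\]
\end{lemma}
\begin{proof}
The Hopf differential is holomorphic and not identically zero, and $k$ is a constant multiple of its norm. Hence $k$ has finitely many zeros, and $\Delta\log k=2K$ away from them. The field $G(k)\nabla\log k$ is bounded, and its divergence is $|\nabla\psi|^2+2KG(k)$. Integrate outside small discs around the zeros and let the discs shrink. This gives
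\[\E\big[|\nabla\psi|^2\big]=2h^2\,\E\big[(k^2-1)G(k)\big].\]
Now apply (\ref{stab}).
\end{proof}

The function of $k$ that we need is dictated by the volume estimate in Lemma \ref{hk} below. Set
\begin{equation}\label{tdt}
t=\frac{k}{1+k},\qquad \delta=\frac14-\E[t^2],\qquad \tau=\E\big[(k^2-9)_+\big].
\end{equation}

\begin{lemma}\label{poly}
For every $k\geq0$, the quantity
\[R=(k^2-1)\Big(t^4-\frac45t^5\Big)-(k^2+1)\Big(t^2-\frac14\Big)^2\]
satisfies
\[R\leq\frac7{400}+\frac{14}{25}\Big(t^2-\frac14\Big)-\frac{k^2-3}{50}-\frac{(k^2-9)_+}{26}.\]
\end{lemma}
\begin{proof}
Since $k=t/(1-t)$, we have
\[-(1-t)^2R=\frac{18}5t^6-\frac{24}5t^5+t^4+t^3-\frac38t^2-\frac18t+\frac1{16}.\]
It follows that
\[\frac7{400}+\frac{14}{25}\Big(t^2-\frac14\Big)-\frac{k^2-3}{50}-R=k^2S,\]
where
\[400\,S=1440t^4-1920t^3+624t^2-48t+41 .\]
In the variable $y=4t-3$ this reads
\begin{align*}
3200\,S&=13+156y+582y^2+300y^3+45y^4\\
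&=13\Big(1+6y+\frac32y^2\Big)^2+y^2\Big(75+66y+\frac{63}4y^2\Big).
\end{align*}
As $66^2<75\cdot63$, we get $S\geq0$. This settles the case $k\leq3$.

If $k\geq3$, then $t\geq3/4$ and $y\geq0$. Because $173^2<4\cdot13\cdot582$, we have
\[3200\,S\geq13+156y+582y^2\geq329y.\]
On the other hand,
\[1-\frac9{k^2}=\frac{3-2t}{t^2}\,y\leq\frac83\,y .\]
Hence $k^2S\geq\frac{987}{25600}(k^2-9)\geq\frac1{26}(k^2-9)$.
\end{proof}

\begin{proposition}\label{distribution}
The number $D=\E[(1+k^2)(t^2-\frac14)]$ satisfies $\frac12\leq D\leq\frac32\gamma$, and
\[\Big(\frac{14}{25}+2D\Big)\delta+\frac\tau{26}+\frac{\gamma-2}{50}\leq\frac7{400}.\]
\end{proposition}
\begin{proof}
From $(1+k)^2\leq2(1+k^2)$ we get $(1+k^2)t^2\geq k^2/2$, so $D\geq\gamma/4\geq1/2$. From $t\leq1$ we get $D\leq\frac34(2+\gamma)\leq\frac32\gamma$.

Apply Lemma \ref{ktest} to $\psi=t^2$. Since $k\,dt/dk=t(1-t)$, we have $G=t^4-\frac45t^5$. Also $\psi-\E[\psi]=(t^2-\frac14)+\delta$. Expanding the square and dropping the term in $\delta^2$ gives $2D\delta\leq\E[R]$. We conclude by taking mean values in Lemma \ref{poly}.
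\end{proof}

\subsection{The enclosed volume}
The next lemma is a form of the Heintze--Karcher estimate \cite{HK}; see also \cite{MR}.

\begin{lemma}\label{hk}
Suppose that $\Sigma$ is embedded and $H>0$. For every Lipschitz function $\psi\geq0$ on $M$,
\[H\int_\Omega\psi\leq\frac13\int_\Sigma(1-t^2)\Big(\psi+\frac{\operatorname{Lip}(\psi)}H\Big).\]
\end{lemma}
\begin{proof}
Each point of $\Omega$ has the form $\exp_x(rN)$, where $x$ is a nearest point of $\Sigma$. There is no focal point before it, so $\cot r\geq H+hk\geq H(1+k)$. With $s=H\tan r$ we obtain $s\leq 1/(1+k)=1-t$ and $r\leq1/H$.

In this range the volume element of the normal exponential map is
\[\big((\cos r-H\sin r)^2-h^2k^2\sin^2r\big)\,dr\,d\Sigma\leq\frac1H\big((1-s)^2-k^2s^2\big)\,ds\,d\Sigma .\]
The function $(1-s)^2-k^2s^2$ is non-negative on $[0,1-t]$, and its integral there is $(1-t^2)/3$. The lemma follows from the area formula.
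\end{proof}

\section{Stable surfaces in the lens spaces}

We regard $\mathbb S^3$ as the unit sphere of $\mathbb C^2$, on which $\mathbb T=\mathbb S^1\times\mathbb S^1$ acts by rotating the two coordinates. The lens space $M=L(p,q)$ is the quotient by the subgroup generated by $(e^{2\pi iq/p},e^{2\pi i/p})$. Its volume is $2\pi^2/p$.

\subsection{A second variation formula}
Let $B(z,w)=(z,-w)$. This linear map is symmetric and traceless, satisfies $B^2=\mathrm{Id}$, and commutes with $\mathbb T$. Writing $x$ for the position vector of a local lift to $\mathbb S^3$, we obtain well defined functions on $\Sigma$:
\[f=\langle Bx,x\rangle,\qquad\phi=\langle Bx,N\rangle,\qquad n=\langle BN,N\rangle,\qquad u=\frac{f+n}2 .\]
All four take values in $[-1,1]$. The function $f=|z|^2-|w|^2$ is defined on the whole of $M$, where
\begin{equation}\label{ambient}
|\nabla^Mf|^2=4(1-f^2),\qquad\Delta^Mf=-8f,\qquad\langle\nabla^Mf,N\rangle=2\phi .
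\end{equation}

On $\Sigma$ we have the standard equations
\[\Delta x=-2x+2HN,\qquad\Delta N=-|A|^2N+2Hx.\]
Since $\nabla f=2(Bx)^\top$ and the trace of $B$ on $T\Sigma$ is $-2u$, it follows that
\begin{equation}\label{lapf}
|\nabla f|^2=4(1-f^2-\phi^2),\qquad\Delta f=4(H\phi-f-u).
\end{equation}

\begin{lemma}\label{formula}
We have $\int_\Sigma L\phi=4\int_\Sigma\big(\phi+H(f-u)\big)$ and
\[I(\phi,\phi)=4\int_\Sigma\big(1-f^2-2\phi^2-(f-u)^2\big).\]
\end{lemma}
\begin{proof}
Let $Y=(BN)^\top$, and let $\langle A,B\rangle=\sum_i\langle Ae_i,Be_i\rangle$ for an orthonormal tangent frame $e_1,e_2$. Differentiating $\phi$ and $Y=BN-nN-\phi x$ gives
\[L\phi=4Hu-2\langle A,B\rangle,\qquad\dv Y=-\langle A,B\rangle+2Hn-2\phi .\]
Therefore
\[L\phi=2\dv Y+4\phi+2H(f-n).\]
As $f-n=2(f-u)$, this proves the first identity.

Next, $\nabla\phi=Y-\frac12A\nabla f$, $\nabla n=-2AY$ and $|Y|^2=1-n^2-\phi^2$. Hence
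\[2\langle Y,\nabla\phi\rangle=2(1-n^2-\phi^2)+\tfrac12\langle\nabla n,\nabla f\rangle.\]
Integrating by parts and using (\ref{lapf}), we find
\begin{align*}
I(\phi,\phi)&=\int_\Sigma2(1-n^2-\phi^2)-\tfrac12n\Delta f-4\phi^2-2H\phi(f-n)\\
&=\int_\Sigma2-2n^2-6\phi^2+2n(f+u)-2Hf\phi .
\end{align*}
The identity $\int_\Sigma(|\nabla f|^2+f\Delta f)=0$ says that
\[-H\int_\Sigma f\phi=\int_\Sigma1-f^2-\phi^2-f(f+u).\]
Substituting this and $2u=f+n$, we obtain
\[I(\phi,\phi)=\int_\Sigma4-4f^2-8\phi^2-(f-n)^2.\qedhere\]
\end{proof}

We now introduce the numbers
\[f_0=\E[f],\quad u_0=\E[u],\quad\sigma=\E\big[(f-f_0)^2\big]^{1/2},\quad a=\E[1-f^2-\phi^2].\]
Taking $\psi=f$ in (\ref{stab}) gives
\begin{equation}\label{ftest}
\sigma^2+\E\big[k^2(f-f_0)^2\big]\leq\frac2{h^2}.
\end{equation}
Multiplying the second equation in (\ref{lapf}) by $f-f_0$ and integrating gives
\begin{equation}\label{mink}
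a=-\E\big[(f-f_0)(H\phi-f-u)\big].
\end{equation}

\begin{proposition}\label{phitest}
The following inequalities hold:
\begin{gather}
\E\big[1-f^2-2\phi^2-(f-u)^2\big]\geq4u_0(f_0+u_0),\label{star}\\
2a\geq1-\tfrac14f_0^2+\E[u^2]-2\sigma.\label{star2}
\end{gather}
\end{proposition}
\begin{proof}
Let $\phi_0=\E[\phi]$. By (\ref{lapf}) we have $H\phi_0=f_0+u_0$. By (\ref{PK}) and (\ref{gamma}) we have $\E[P]\geq8(1+H^2)$. Lemma \ref{formula} then yields
\begin{align*}
2\phi_0\E[L\phi]-\phi_0^2\E[P]&\leq8H\phi_0(f_0-u_0)-8H^2\phi_0^2\\
&=-16u_0(f_0+u_0).
\end{align*}
Stability applied to $\phi-\phi_0$ reads
\[0\leq\frac{I(\phi,\phi)}{|\Sigma|}+2\phi_0\E[L\phi]-\phi_0^2\E[P],\]
and (\ref{star}) follows.

The left side of (\ref{star}) equals $2a-1+2\E[fu]-\E[u^2]$, and $\E[fu]\leq f_0u_0+\sigma$. Thus
\[2a\geq1+\E[u^2]+2f_0u_0+4u_0^2-2\sigma .\]
Since $2f_0u_0+4u_0^2\geq-f_0^2/4$, we obtain (\ref{star2}).
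\end{proof}

\subsection{Large mean curvature}
We need a lower bound for the term $\E[u^2]$ in (\ref{star2}). It comes from an approximate degree formula for the Gauss map.

\begin{lemma}\label{degree}
If $H$ is larger than an absolute constant, then
\[\E\big[(k^2-1)u^2\big]\geq\frac2{15}-\frac CH .\]
Moreover, $|u|\leq(1+|f|)/2$.
\end{lemma}
\begin{proof}
We view $f$ and $u$ as functions on the unit tangent bundle
\[\mathcal U=\{(x,\nu)\in\mathbb S^3\times\mathbb S^3:\langle x,\nu\rangle=0\},\]
replacing $N$ by $\nu$. The quadratic form of $B$ on $x^\perp$ has eigenvalues $1,-1,-f$. Indeed, $x^\perp$ meets both eigenspaces of $B$, and the trace on $x^\perp$ is $-f$. In a corresponding orthonormal basis,
\[2u=(1+f)\nu_1^2-(1-f)\nu_2^2 .\]
This gives the bound for $|u|$. On the unit sphere, $\nu_i^4$ has mean $1/5$ and $\nu_1^2\nu_2^2$ has mean $1/15$. So the function
\[F=u^2-\frac{1+2f^2}{15}\]
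has mean zero on each fiber of $\mathcal U\to\mathbb S^3$.

Consider the $2$-form $\omega(X,X')=\det(x,\nu,d\nu(X),d\nu(X'))$ on $\mathcal U$. It restricts to the area form on each fiber. Its pullback by $(x,N)$ is $(K-1)\,d\Sigma$, for a suitable orientation of $\Sigma$. Solving the Poisson equation on each fiber, we obtain a smooth $1$-form $\alpha$ on $\mathcal U$ such that $F\omega-d\alpha$ restricts to zero on the fibers. As $F$ and $\omega$ are $\mathbb T$-invariant, we may average and assume that $\alpha$ is $\mathbb T$-invariant. We fix $\alpha$ once and for all. It descends to the unit tangent bundle of every $L(p,q)$.

The form $F\omega-d\alpha$ vanishes on pairs of vertical vectors, so its pullback to $\Sigma$ is bounded by $C(1+|A|)\,d\Sigma$. By Stokes' theorem and $\E[|A|^2]\leq4h^2\gamma$,
\[h^2\,\big|\E[(k^2-1)F]\big|=\big|\E[KF]\big|\leq C\,\E[1+|A|]\leq Ch\gamma .\]
Also, $f^2\geq\frac12f_0^2-(f-f_0)^2$. Together with $\E[k^2]\geq3$ and (\ref{ftest}), this gives
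\[\E\big[(k^2-1)f^2\big]\geq\tfrac32f_0^2-\E\big[k^2(f-f_0)^2\big]-f_0^2-\sigma^2\geq-\frac2{h^2}.\]
Combining the two estimates,
\[\E\big[(k^2-1)u^2\big]\geq\gamma\Big(\frac1{15}-\frac Ch\Big).\]
The lemma follows because $\gamma\geq2$.
\end{proof}

\begin{lemma}\label{ubound}
If $H$ is larger than an absolute constant, then
\[\E[u^2]+\frac34f_0^2\geq\frac1{60}-\frac\tau{31}-\frac CH .\]
\end{lemma}
\begin{proof}
We may assume $\tau\leq3/4$, since otherwise the right side is negative. By the bound for $|u|$, the triangle inequality in $L^2$ and (\ref{ftest}),
\[\E\big[(k^2-9)_+u^2\big]\leq\frac14\Big((1+|f_0|)\sqrt\tau+\frac{\sqrt2}h\Big)^2\leq\frac\tau4(1+|f_0|)^2+\frac CH .\]
Since $k^2-1\leq8+(k^2-9)_+$, Lemma \ref{degree} gives
\[\E[u^2]\geq\frac1{60}-\frac\tau{32}(1+|f_0|)^2-\frac CH .\]
To finish, use $(1+|f_0|)^2\leq\frac{32}{31}+32f_0^2$ and $\tau\leq3/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeH}]
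Let $\Sigma=\partial\Omega$ be embedded and stable, with $g\geq2$. We must bound $H$ by an absolute constant, so we may assume that $H$ is large.

The divergence theorem for $(f-f_0)\nabla^Mf$ and (\ref{ambient}) give
\begin{align*}
-\int_\Sigma(f-f_0)\phi&=\int_\Omega2(1-f^2)-4f(f-f_0)\\
&\leq2(1-f_0^2)|\Omega|+8\int_\Omega|f-f_0| .
\end{align*}
Apply Lemma \ref{hk} to $\psi=1$ and to $\psi=|f-f_0|$, and insert the result in (\ref{mink}). Since $\sigma\leq\sqrt2/H$ by (\ref{ftest}), we get
\[a\leq\frac23(1-f_0^2)\big(1-\E[t^2]\big)+\frac CH=(1-f_0^2)\Big(\frac12+\frac23\delta\Big)+\frac CH .\]
Comparing with (\ref{star2}),
\[\frac43(1-f_0^2)\,\delta\geq\E[u^2]+\frac34f_0^2-\frac CH .\]
As $\delta\leq1/4$, this shows that $f_0^2\leq\frac49+\frac CH\leq\frac12$. We may therefore divide by $1-f_0^2\in[\frac12,1]$ and obtain
\[\delta\geq\frac34\Big(\E[u^2]+\frac34f_0^2\Big)-\frac CH .\]
In view of Lemma \ref{ubound}, we have both
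\begin{equation}\label{deltas}
\delta\geq-\frac CH\qquad\text{and}\qquad\delta\geq\frac1{80}-\frac{3\tau}{124}-\frac CH .
\end{equation}

We now turn to Proposition \ref{distribution}. Since $0\leq2D-1\leq3\gamma$, the first inequality in (\ref{deltas}) gives $2D\delta\geq\delta-C\gamma/H$. Hence
\[\frac{39}{25}\,\delta+\frac\tau{26}+\frac{\gamma-2}{50}\leq\frac7{400}+\frac{C\gamma}H .\]
Insert the second inequality in (\ref{deltas}), and note that
\[\frac{39}{25}\cdot\frac3{124}<\frac1{26},\qquad\frac{39}{25}\cdot\frac1{80}-\frac7{400}=\frac1{500}.\]
We arrive at
\[\frac\gamma{1000}\leq\frac1{500}+\frac{\gamma-2}{50}\leq\frac{C\gamma}H .\]
Thus $H\leq1000\,C$, as required.
\end{proof}

\subsection{Bounded mean curvature}

\begin{lemma}\label{bounded}
For every $H_1>0$ there is a constant $\Lambda_1$, independent of $p$ and $q$, such that $H\leq H_1$ implies $\max_\Sigma k\leq\Lambda_1$.
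\end{lemma}
\begin{proof}
By (\ref{mink}) we have $a\leq(H+2)\sigma$. By (\ref{star2}) we have $2a+2\sigma\geq3/4$. Therefore
\begin{equation}\label{sigmalow}
\sigma\geq\sigma_1:=\frac3{8(H_1+3)} .
\end{equation}
We show that this fails when $\Lambda=\max_\Sigma k$ is large. Proposition \ref{sup} in the Appendix and (\ref{gamma}) give $\Lambda^2\leq C\,\E[k^2]$.

Fix $\ell\geq1$ and let $\psi=\min\{\log(\Lambda/k),\ell\}$. The corresponding function $G$ takes values in $[0,\ell]$, so Lemma \ref{ktest} yields
\[\E\big[k^2(\psi-\E[\psi])^2\big]\leq\ell\,\E[k^2].\]
Since $0\leq k\psi\leq\Lambda$, the triangle inequality gives
\[\E[\psi]\leq\sqrt\ell+\frac\Lambda{\E[k^2]^{1/2}}\leq C\sqrt\ell .\]
On the set $\{k\leq e^{-\ell}\Lambda\}$ we have $\psi=\ell$. Its area is therefore at most $C|\Sigma|/\sqrt\ell$. Using $|f-f_0|\leq2$ on this set and (\ref{ftest}) on its complement, we find
\[\sigma^2\leq\frac C{\sqrt\ell}+\frac{2e^{2\ell}}{\Lambda^2}.\]
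Choose $\ell$, depending only on $H_1$, so that the first term is at most $\sigma_1^2/2$. Then (\ref{sigmalow}) gives $\Lambda\leq2e^\ell/\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L(p,q)$ contains an embedded stable surface $\Sigma=\partial\Omega$ with $g\geq2$. Theorem \ref{largeH} gives $H<H_0$. By Lemma \ref{bounded}, the principal curvatures of $\Sigma$ are then bounded in absolute value by an absolute constant $\kappa$.

In particular $K\geq-\kappa^2$, so Gauss--Bonnet gives $|\Sigma|\geq4\pi/\kappa^2$. By Proposition \ref{collar} in the Appendix,
\[\frac{2\pi^2}p\geq|\Omega|\geq\frac{\pi}{2\kappa^2}\arctan\frac1\kappa .\]
Hence $p$ is bounded by an absolute constant. For larger $p$ every embedded stable surface has genus zero or one, and we conclude by Hopf's theorem and Theorem \ref{rr}.
\end{proof}

\subsection{Homogeneous lens spaces}
When $q=1$ the Hopf map supplies two more test functions, and the case of large mean curvature is much easier.

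\begin{proposition}\label{homog}
For every $p$, a closed orientable stable CMC surface immersed in $L(p,1)$ with $|H|\geq7/3$ is a geodesic sphere or a flat torus.
\end{proposition}
\begin{proof}
Suppose that $g\geq2$. The Hopf map $\Pi=(2z\bar w,f)$ is well defined on $L(p,1)$ and takes values in the unit sphere. On $\Sigma$ it satisfies $|\nabla\Pi|^2\leq8$. After moving $\Sigma$ by an element of $SU(2)$, we may assume that $\E[\Pi]=(0,f_0)$ with $f_0\geq0$.

By (\ref{star}) and Jensen's inequality,
\[1\geq2f_0^2+2f_0u_0+5u_0^2\geq\tfrac95f_0^2,\]
so $f_0<3/4$. Applying (\ref{stab}) to the three components of $\Pi$, we get
\[\frac4{h^2}\geq\E\big[(1+k^2)\,|\Pi-\E[\Pi]|^2\big]\geq1-f_0^2+3(1-f_0)^2>\frac58 .\]
Thus $H^2<27/5<(7/3)^2$.
\end{proof}

\section{Appendix}

Here we prove the two auxiliary estimates used for bounded mean curvature. Both follow standard lines, and both hold in any quotient $\mathbb S^3/\Gamma$.

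\begin{proposition}\label{sup}
There is an absolute constant $C$ such that every closed orientable stable CMC surface satisfies $\max_\Sigma P\leq C\,\E[P]$.
\end{proposition}
\begin{proof}
Let $U=\{P>8\E[P]\}$, a proper open subset of $\Sigma$. If $\psi$ has compact support in $U$, the Cauchy--Schwarz inequality gives
\[2\,\E[\psi]\,\E[P\psi]\leq\frac{\E[P|\psi|]^2}{4\E[P]}\leq\frac14\E[P\psi^2].\]
Stability applied to $\psi-\E[\psi]$ therefore implies
\begin{equation}\label{dir}
\int|\nabla\psi|^2\geq\frac34\int P\psi^2 .
\end{equation}
So on each component of $U$ the first Dirichlet eigenfunction of $\Delta+\frac34P$ is a positive supersolution. Lifting it, we see that (\ref{dir}) also holds for functions with compact support in the preimage of $U$ in any covering of $\Sigma$.

Suppose that there are stable surfaces $\Sigma_j$ for which $\lambda_j^2=\max P_j$ satisfies $\lambda_j^2/\E[P_j]\to\infty$. As $\E[P_j]\geq2(1+H_j^2)$, we have $\lambda_j\to\infty$ and $H_j/\lambda_j\to0$. Lift a finite cover of $\Sigma_j$ to $\mathbb S^3$ and rescale by $\lambda_j$, with base point at a maximum of $P_j$. The rescaled immersions have $|A|\leq1$. A subsequence converges smoothly, in the pointed sense, to a complete oriented minimal immersion $\Sigma_\infty\to\mathbb R^3$ with $|A|=1$ at the base point.

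Each compact subset of $\{A\neq0\}\subset\Sigma_\infty$ corresponds, for large $j$, to a subset of the preimage of $U_j$. By (\ref{dir}),
\[\int_{\Sigma_\infty}|\nabla\psi|^2+\frac32K\psi^2\geq0\]
whenever $\psi$ has compact support in $\{A\neq0\}$. The zeros of $A$ are isolated and points have zero capacity. Hence this inequality holds for all compactly supported $\psi$.

By \cite[Theorem 1]{FS}, the equation $\Delta v-\frac32Kv=0$ has a positive solution, which we lift to the universal cover of $\Sigma_\infty$. According to \cite[Theorem 2]{FS}, a complete conformal metric on the disc admits no positive solution of $\Delta v-cKv=0$ when $c\geq1$. The universal cover is thus conformally $\mathbb C$. Since $K\leq0$, the positive function $v$ is superharmonic, hence constant. Then $K\equiv0$, which contradicts $|A|=1$ at the base point.
\end{proof}

For minimal surfaces, the following collar estimate appears in \cite[Section 3]{V2}.

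\begin{proposition}\label{collar}
Let $\Sigma=\partial\Omega$ be an embedded CMC surface with $H\geq0$ for the inward normal. Suppose that its principal curvatures lie in $[-\kappa,\kappa]$, with $\kappa>0$, and put $r_0=\arctan(1/\kappa)$. Then $|\Omega|\geq r_0|\Sigma|/8$.
\end{proposition}
\begin{proof}
The map $\Phi(x,s)=\exp_x(sN)$ is a local diffeomorphism on $\Sigma\times[0,r_0)$. For $s\leq r_0/2$ its Jacobian is at least
\[(\cos s-\kappa\sin s)^2=\frac{\sin^2(r_0-s)}{\sin^2r_0}\geq\frac14 .\]
Let $r\in(0,r_0]$ be the largest number such that $\Phi$ is injective on $\Sigma\times[0,r)$. Then $\Phi(\Sigma\times(0,r))\subset\Omega$, and it suffices to show that $r=r_0$.

If $r<r_0$, then by compactness there are distinct points $(x,r)$ and $(y,s)$, with $0\leq s\leq r$, that have the same image. Suppose first that $s<r$. A small neighborhood of $(y,s)$ in $\Sigma\times[0,r)$ is mapped onto a neighborhood of $\Phi(x,r)$ in $\overline\Omega$. The latter contains $\Phi(x,r')$ for $r'<r$ close to $r$, which contradicts injectivity.

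Hence $s=r$. Two pieces of the parallel surface at distance $r$ meet, and the collars behind them are disjoint. They are therefore tangent, with opposite normals $\partial_s\Phi$. Writing them as ordered graphs shows that the sum of their mean curvatures for these normals is non-positive. But a principal curvature $\kappa_i$ of $\Sigma$ becomes $\tan(r+\arctan\kappa_i)>\kappa_i$ on the parallel surface. Both mean curvatures are thus greater than $H\geq0$, a contradiction.
\end{proof}

\end{document}
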